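\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\boxthm}[1]{\par\medskip\noindent\fbox{\begin{minipage}{0.975\textwidth}#1\end{minipage}}\par\medskip}

\title[Mean square values over subgroups of growing index]{Mean square values of $L$-functions over subgroups of any growing index and relative class numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

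\begin{document}

\begin{abstract}
Let $K$ be an imaginary abelian field of prime conductor $p$ and degree $m=(p-1)/d$. For $d\le\frac{\log p}{3\log\log p}$, Louboutin and Munsch found the mean square of $L(1,\chi)$, with finitely many Euler factors removed, over the odd characters of $K$. They deduced that $h_K^-\le w_K(p/C)^{m/4}$ for any $C<4\pi^2$ and large $p$. For almost all $p$, Munsch and Shparlinski computed the mean square of $L(1,\chi)$ for $d\le p^{1/2-\varepsilon}$. We prove unconditionally that the mean square formula, the class number bound and the matching lower bound hold for almost all fields in every dyadic range of degrees, provided only that $m\to\infty$. This range is best possible. Under the extended Riemann hypothesis we show that, for almost all $p$, they hold simultaneously for all subfields of growing degree, with a sharp bound for the density of the exceptions.
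\end{abstract}

\maketitle

\section{Introduction}

Let $p\ge3$ be a prime and let $K$ be an imaginary subfield of $\Q(\zeta_p)$, of degree $m=2n$. It is the fixed field of a subgroup $H$ of $(\Z/p\Z)^*$ of odd order $d=(p-1)/m$. When we count \emph{fields}, we mean such $K$, or equivalently such pairs $(p,H)$. Let $X_p^-(H)$ be the set of the $n$ odd characters modulo $p$ that are trivial on $H$. Fix a square-free $d_0\ge1$ and write $\chi'$ for the character modulo $d_0p$ induced by $\chi$. Consider the arithmetic and geometric means
$$M_{d_0}(p,H)=\frac1n\sum_{\chi\in X_p^-(H)}|L(1,\chi')|^2,\qquad
G(p,H)=\prod_{\chi\in X_p^-(H)}|L(1,\chi)|^{2/n}.$$
If $w_K$ is the number of roots of unity in $K$, the analytic formula for the relative class number reads
$$h_K^-=w_K\left(\frac{p\,G(p,H)}{4\pi^2}\right)^{m/4}.$$
Set $\kappa_{d_0}=\frac{\pi^2}{6}\prod_{q\mid d_0}(1-q^{-2})$, where $q$ always denotes a prime. We ask for the range of validity of the two formulas
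\begin{equation}\label{goal}
M_{d_0}(p,H)=\kappa_{d_0}+o(1)\quad\text{and}\quad
h_K^-=w_K\left(\frac{(1+o(1))p}{4\pi^2}\right)^{m/4}.
\end{equation}

Extending \cite{LM1}, Louboutin and Munsch \cite[Theorem 1.1]{LM2} proved the first formula, and the upper bound in the second, for $d\le\frac{\log p}{3\log\log p}$. For $d_0=1$, Munsch and Shparlinski \cite[Theorem 2.1]{MS} enlarged the range of the first formula to $\phi(d)=o(\log p)$, and also treated higher moments. In that range Louboutin \cite{Lou} obtained an asymptotic formula for $\log h_K^-$. If there are infinitely many Mersenne primes, exceptions occur as soon as $\phi(d)\asymp\log p$, see \cite[Section 5]{LM2}. Allowing a set of exceptional primes of density zero, Munsch and Shparlinski \cite[Corollary 2.6]{MS} reached $d\le p^{1/2-\varepsilon}$, again for $d_0=1$.

There is a reason for the exponent $1/2$. The first formula in \eqref{goal} fails for $d_0=1$ or for $d_0=2$ when $2\in\pm H$. Without a Riemann hypothesis, the order of $2$ modulo almost all $p$ is only known to exceed $p^{1/2+o(1)}$, see \cite{EM}. We get past this obstacle by counting fields rather than primes, and we obtain the whole range. Set
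$$E(p,H)=|M_{d_0}(p,H)-\kappa_{d_0}|+|\log G(p,H)|,$$
so that \eqref{goal} means $E(p,H)=o(1)$. We call a field \emph{$\varepsilon$-exceptional} if $E(p,H)>\varepsilon$. Let $\cF(x,N)$ be the set of fields with
$$p\le x\quad\text{and}\quad N\le n=m/2<2N.$$
For $x$ large and $1\le N\le x/8$ we have $\#\cF(x,N)\asymp\pi(x)$. This follows from \cite[Theorem 9]{BFI}, or from the Siegel--Walfisz theorem modulo $d$ when $x/N$ is at most a power of $\log x$. In all there are $\asymp x$ fields of conductor at most $x$. Here is the main theorem.

\boxthm{
\begin{theorem}\label{main}
Fix a square-free $d_0\ge1$ and $\varepsilon>0$. Let $N=N(x)$ be any function tending to infinity with $x$. Then only $o(\pi(x))$ fields in $\cF(x,N)$ are $\varepsilon$-exceptional. In other words, for any constants $0<C<4\pi^2<C'$, all but $o(\pi(x))$ fields in $\cF(x,N)$ satisfy
$$\Big|M_{d_0}(p,H)-\frac{\pi^2}{6}\prod_{q\mid d_0}\Big(1-\frac1{q^2}\Big)\Big|\le\varepsilon,\qquad
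w_K\Big(\frac p{C'}\Big)^{m/4}\le h_K^-\le w_K\Big(\frac pC\Big)^{m/4}.$$
In particular, \eqref{goal} holds for a set of density one among all imaginary abelian fields of prime conductor, ordered by conductor.
\end{theorem}}

More can be said if zeta functions have a zero-free half-plane. For $1/2\le\alpha<1$, let $\mathrm{RH}(\alpha)$ be the statement that no Dedekind zeta function vanishes in $\Re s>\alpha$. Thus $\mathrm{RH}(1/2)$ is the extended Riemann hypothesis.

\boxthm{
\begin{theorem}\label{second}
Fix $d_0$ and $\varepsilon$ as above. Let $R(x,N)$ be the number of all $\varepsilon$-exceptional fields with $p\le x$ and $n\ge N$.
\begin{enumerate}
\item[(i)] If $\mathrm{RH}(\alpha)$ holds for some $\alpha<1$, then $R(x,1)\ll\pi(x)$.
\item[(ii)] If $\mathrm{RH}(1/2)$ holds, then $R(x,N)\ll\pi(x)/N+o(\pi(x))$ uniformly for $N\ge1$. Consequently, for any function $\psi(p)\to\infty$ there is a set of primes of density one along which \eqref{goal} holds uniformly over all subgroups $H$ of odd order $d\le p/\psi(p)$.
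\end{enumerate}
\end{theorem}}

\begin{remarks}
The condition $N\to\infty$ in Theorem \ref{main} cannot be dropped, and the terms $\pi(x)$ and $\pi(x)/N$ in Theorem \ref{second} have the right order of magnitude. See Proposition \ref{sharp}.

Recent preprints announce proofs of both hypotheses in Theorem \ref{second}. For $\mathrm{RH}(7/8)$ see \cite{Liu}, which builds on \cite{OAI} and on work of Cureton and Thorner. For $\mathrm{RH}(1/2)$ see \cite{ERH}. We have not checked these proofs, so we keep the hypotheses explicit. Theorem \ref{main} does not depend on them.
\end{remarks}

The paper is arranged as follows.
\begin{itemize}
\item In Section \ref{prelim} we bound $E(p,H)$ in terms of the smallest rational number in $\pm H$ and the distribution of small primes among the cosets of $\pm H$. We also collect the required estimates for Kummer fields.
\item In Section \ref{residues} we prove that a given rational number is an $n$-th power modulo $p$ for almost no pair $(p,n)$ with $n\mid p-1$ and $n$ of size a power of $p$. This is the step that passes the exponent $1/2$.
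\item Sections \ref{proofmain} and \ref{proofsecond} contain the proofs of the two theorems, and Section \ref{conclusion} shows that they are sharp.
\end{itemize}

\section{Preliminaries}\label{prelim}

Throughout, $x$ is large, $\ell$ denotes a prime, and $y,z\ge2$ denote powers of $2$. We write $\tau$ for the divisor function and $\E$ for the mean over $\chi\in X_p^-(H)$.

\subsection{Rational numbers in $\pm H$}
The letter $\gamma$ denotes a positive rational number. If $\gamma=a/b$ in lowest terms, set $\|\gamma\|=ab$. For $p\nmid ab$, let $i_p(\gamma)$ be the index of $\langle\gamma\rangle$ in $(\Z/p\Z)^*$. Any condition on $i_p(\gamma)$, or on $\gamma$ modulo $p$, includes the condition $p\nmid ab$. By orthogonality,
$$\xi_H(\gamma):=\E\,\chi(a)\overline\chi(b)=
\begin{cases}1&\text{if }\gamma\in H,\\ -1&\text{if }\gamma\in-H,\\ 0&\text{otherwise.}\end{cases}$$
The group $\pm H$ consists of the $n$-th powers, so
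\begin{equation}\label{index}
\gamma\in\pm H\iff n\mid i_p(\gamma).
\end{equation}
Let $\vartheta=\vartheta(p,H)$ be the least value of $\|\gamma\|$ for $\gamma\ne1$ in $\pm H$. This is a variant of a quantity used in \cite{MS}. Let $r(y)$ be the largest number of primes of $(y,2y]$ lying in one coset of $\pm H$, and put
$$S_y(\chi)=\sum_{y<q\le2y}\frac{\chi(q)}q,\qquad V(y)=\E|S_y(\chi)|^2.$$
Expanding the square gives
\begin{equation}\label{V}
V(y)\le\frac1y+\sum_{\substack{y<q_1,q_2\le2y\\ q_1\ne q_2}}\frac{\xi_H(q_1/q_2)}{q_1q_2}
\qquad\text{and}\qquad V(y)\le\frac{r(y)}y.
\end{equation}

\subsection{Short Euler products}
Set $L_y(\chi)=\prod_{q\le y}(1-\chi(q)/q)^{-1}$. Let $Y$ be the power of $2$ with $(\log x)^{32}\le Y<2(\log x)^{32}$. By a result of Granville and Soundararajan that goes back to Elliott (\cite[Proposition 2.2]{GS} with $A=4$), all but at most $\sqrt x$ primitive characters of conductor at most $x$ satisfy
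\begin{equation}\label{GS}
L(1,\chi)=L_Y(\chi)\big(1+O(1/\log x)\big).
\end{equation}
Call $p$ \emph{good} if $\sqrt x<p\le x$ and \eqref{GS} holds for all non-principal characters modulo $p$. The other primes $p\le x$ carry at most $x^{1/2+o(1)}$ fields, which we may always discard.

\begin{proposition}\label{reduction}
If $p$ is good and $d_0\le z\le Y$, then
$$E(p,H)\ll\frac1{\sqrt z}+\frac{c(z)}{\sqrt\vartheta}+\sum_{z\le y<Y}(\log y)^2\sqrt{V(y)}+\frac1{\sqrt{\log x}},$$
where $c(z)$ depends only on $z$.
\end{proposition}

\begin{proof}
Put $M(y)=\E|L_y(\chi')|^2$ and $\Lambda(y)=\E\log|L_y(\chi)|^2$. By Mertens' theorem, $L_y(\chi')\ll\log y$. Since \eqref{GS} also holds for $\chi'$, the differences $M_{d_0}(p,H)-M(Y)$ and $\log G(p,H)-\Lambda(Y)$ are $O((\log Y)^2/\log x)$.

For $y\ge z$ we have
$$\log\left|\frac{L_{2y}(\chi')}{L_y(\chi')}\right|^2=\log\left|\frac{L_{2y}(\chi)}{L_y(\chi)}\right|^2=2\Re S_y(\chi)+O(1/y),$$
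and this is bounded. By the Cauchy--Schwarz inequality,
$$|M(2y)-M(y)|+|\Lambda(2y)-\Lambda(y)|\ll(\log y)^2\big(\sqrt{V(y)}+1/y\big).$$
We sum this over $z\le y<Y$.

It remains to evaluate $M(z)$ and $\Lambda(z)$. From $(1-q^{-2})|1-\chi(q)/q|^{-2}=\sum_{k\in\Z}\chi(q)^kq^{-|k|}$ and the series for the logarithm we get
$$M(z)=\prod_{q\le z,\ q\nmid d_0}\Big(1-\frac1{q^2}\Big)^{-1}\sum_\gamma\frac{\xi_H(\gamma)}{\|\gamma\|},\qquad
\Lambda(z)=2\sum_{q\le z}\sum_{k\ge1}\frac{\xi_H(q^k)}{kq^k}.$$
Here $\gamma$ runs over the group generated by the primes in the product. The product is $\kappa_{d_0}+O(1/z)$. Let $c(z)$ be the sum of $\|\gamma\|^{-1/2}$ over the group generated by all primes $q\le z$, which is finite. The terms with $\gamma\ne1$ in $M(z)$, and the whole of $\Lambda(z)$, are then $O(c(z)/\sqrt\vartheta)$.
\end{proof}

We call a field \emph{$B$-regular} if $p$ is good and $V(y)\le By^{-1/6}$ for all $y<Y$. Choosing first $z$ and then $\vartheta_0$ large in Proposition \ref{reduction}, we obtain:

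\begin{corollary}\label{regular}
Given $B$, $\varepsilon$ and $d_0$, there is a constant $\vartheta_0$ such that, for large $x$, every $B$-regular $\varepsilon$-exceptional field has $\vartheta\le\vartheta_0$.
\end{corollary}

For large degrees, regularity comes from the pigeonhole argument of Matthews \cite{Mat} and of Gupta and Murty \cite{GM}, in the following uniform version.

\begin{lemma}\label{rank}
Let $\exp((\log x)^{2/3})\le N\le x$ and $u=\log x/\log N$. All but $o(\pi(x))$ of the fields with $p\le x$ and $n\ge N$ satisfy $V(y)\le5u/y$ for every $y<Y$.
\end{lemma}

\begin{proof}
Put $s=\lceil4u\rceil\le5u$ and $k=\lfloor(x/N)^{1/s}\rfloor$, so that $1\le k\le N^{1/4}$. If the conclusion fails, then $r(y)>s$ for some $y<Y$, by \eqref{V}. So there are distinct primes $q_0,\dots,q_s\le Y$ with all $q_i/q_0\in\pm H$. Since $\#(\pm H)\le x/N<(k+1)^s$, there are integers $|e_i|\le k$, not all zero, with $\prod_{i=1}^s(q_i/q_0)^{e_i}\equiv1\pmod p$. Hence $p$ divides a non-zero integer of size at most $Y^{sk}$ that is determined by the $q_i$ and the $e_i$. The number of such $p$ is
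$$\ll Y^{s+1}(3k)^ssk\log Y\le xN^{-3/4}\exp(O(u\log\log x))\ll xN^{-1/2},$$
because $u\le(\log x)^{1/3}$. Each $p$ carries at most $\tau(p-1)$ fields, and $\sum_{v\le x}\tau(v)^2\ll x(\log x)^3$. By the Cauchy--Schwarz inequality these primes carry $O(xN^{-1/4}(\log x)^{3/2})=o(\pi(x))$ fields.
\end{proof}

\subsection{Primes in Kummer fields}
If a positive real radical $\rho$ lies in a cyclotomic field, then $\Q(\rho)$ is real and normal. So the conjugates of $\rho$ lie in $\{\pm\rho\}$, and $\rho^2\in\Q$. Therefore, for $k\mid n$, a positive rational number is a $k$-th power in $\Q(\zeta_n)$ only if its square is a $k$-th power in $\Q$. Kummer theory now gives
\begin{align}
[\Q(\zeta_n,\gamma^{1/\ell}):\Q]&=\ell\phi(n)&&(\ell\mid n,\ \ell\text{ odd},\ \gamma\notin\Q^{*\ell}),\label{deg1}\\
[\Q(\zeta_n,\gamma^{1/n}):\Q]&\gg_\gamma n\phi(n)&&(\gamma\ne1),\label{deg2}\\
[\Q(\zeta_n,(q_1/q_0)^{1/n},(q_2/q_0)^{1/n}):\Q]&\ge n^2\phi(n)/4&&(q_0,q_1,q_2\text{ distinct}).\label{deg3}
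\end{align}

Let $\LL\neq\Q$ be Galois over $\Q$, of degree $n_\LL$ and absolute discriminant $D_\LL$. By \cite[Proposition 6]{Ser},
\begin{equation}\label{disc}
\log D_\LL\le n_\LL\Big(\log n_\LL+\sum_{q\mid D_\LL}\log q\Big).
\end{equation}
For a central element $\sigma$ of the Galois group, let $\pi_\sigma(x)$ count the unramified primes $p\le x$ with Frobenius $\sigma$. We use three forms of the Chebotarev theorem.

(a) (Thorner and Zaman \cite[Theorem 1.1]{TZ}.) Suppose that $\LL/F$ is abelian, and let $\mathcal Q$ be the largest norm of the conductor of a character of $\mathrm{Gal}(\LL/F)$. Then, with absolute implied constants,
$$\pi_1(x)\ll\frac{\pi(x)}{n_\LL}\quad\text{for}\quad x\gg D_F^{246}\mathcal Q^{185}+D_F^{82}\mathcal Q^{130}n_F^{246n_F}.$$

(b) (Lagarias and Odlyzko \cite[Theorem 1.3]{LO}.) If $\log x\ge10n_\LL(\log D_\LL)^2$, then
$$\pi_\sigma(x)=\frac{\mathrm{Li}(x)}{n_\LL}+O\Big(x^{\beta_0}+x\exp\big(-c\sqrt{(\log x)/n_\LL}\big)\Big).$$
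Here $c>0$ is absolute, and the term $x^{\beta_0}$ occurs only if $\zeta_\LL$ has an exceptional zero $\beta_0$. Such a zero is real and simple, so by Stark \cite[Theorem 3]{Sta} it is a zero of the zeta function of a quadratic subfield of $\LL$.

(c) Under $\mathrm{RH}(\alpha)$,
$$\pi_\sigma(x)=\frac{\mathrm{Li}(x)}{n_\LL}+O\Big(x^\alpha\Big(\log x+\frac{\log D_\LL}{n_\LL}\Big)\Big).$$
For $\alpha=1/2$ this is \cite[Th\'eor\`eme 4]{Ser}. Its proof uses the hypothesis only to bound the real parts of the zeros in the explicit formula of \cite{LO}, and so it applies to any $\alpha$. In all our applications the error term is $O(x^\alpha\log x)$, by \eqref{disc}.

\begin{lemma}\label{BT}
There is an absolute constant $C_0\ge1$ with the following property. Let $\ell$ be an odd prime dividing $n$ and let $\gamma\notin\Q^{*\ell}$. If $\log x\ge C_0\ell\log(n\|\gamma\|)$, then
$$\#\{p\le x:\ p\equiv1\ (\mathrm{mod}\ n),\ \ell\mid i_p(\gamma)\}\ll\frac{\pi(x)}{\ell\phi(n)},$$
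with an absolute implied constant.
\end{lemma}

\begin{proof}
These primes split completely in $\LL=\Q(\zeta_n,\gamma^{1/\ell})$, which is abelian over $F=\Q(\zeta_\ell)$. The conductor of $F(\zeta_n)/F$ divides $n$. The conductor of $F(\gamma^{1/\ell})/F$ divides $\ell^3\|\gamma\|$. Indeed, away from $\ell$ the ramification is tame and occurs only at divisors of $\|\gamma\|$, while above $\ell$ any local unit congruent to $1$ modulo $\ell^3$ is an $\ell$-th power, by Hensel's lemma. Thus $\mathcal Q\le(n\ell^3\|\gamma\|)^\ell$. Moreover $D_F$ and $n_F^{n_F}$ are at most $\ell^\ell$. Now apply (a) and \eqref{deg1}.
\end{proof}

For very small degrees we also need the cancellation between $H$ and $-H$.

\begin{lemma}\label{cancel}
Let $m$ be even and $m\le y<Y$. Assume that $m\le4(\log x)^{1/20}$, or that $\mathrm{RH}(\alpha)$ holds for some $\alpha<1$. Then the sum of $V(y)$ over the fields of degree $m$ and conductor at most $x$ is $O(\pi(x)/(\phi(m)y))$.
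\end{lemma}

\begin{proof}
These fields correspond to the primes $p\le x$ with $p\equiv1+m\pmod{2m}$, of which there are $O(\pi(x)/\phi(m))$. By \eqref{V}, it suffices to show that
\begin{equation}\label{offdiag}
\sum_p\xi_H(\gamma)\ll x\exp(-(\log x)^{1/3})
\end{equation}
for $\gamma=q_1/q_2$, where $q_1\ne q_2$ are primes in $(y,2y]$.

Put $\rho=\gamma^{1/m}$ and $\LL=\Q(\zeta_{2m},\rho)$. Since $q_1$ is unramified in $\Q(\zeta_{2m})$, the polynomial $X^m-\gamma$ is irreducible over that field, by Eisenstein's criterion. Hence there are automorphisms $\sigma_\pm$ of $\LL$ with
$$\sigma_\pm(\zeta_{2m})=\zeta_{2m}^{1+m},\qquad\sigma_\pm(\rho)=\pm\rho.$$
They fix the $m$-th roots of unity, and so they are central. For $p\equiv1+m\pmod{2m}$ with $p\nmid q_1q_2$, we have $\xi_H(\gamma)=\pm1$ if and only if $\gamma^d\equiv\pm1\pmod p$, because $d$ is odd. As $\rho^p=\gamma^d\rho$, this holds if and only if the Frobenius of $p$ is $\sigma_\pm$. Thus the sum in \eqref{offdiag} equals $\pi_{\sigma_+}(x)-\pi_{\sigma_-}(x)$, and the main terms cancel.

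Under $\mathrm{RH}(\alpha)$, \eqref{offdiag} follows from (c). Otherwise $n_\LL\le m^2\ll(\log x)^{1/10}$, and $\log D_\LL\ll n_\LL\log\log x$ by \eqref{disc}, so (b) applies. A quadratic subfield of $\LL$ is unramified outside $mq_1q_2$, so its discriminant is at most $(\log x)^{O(1)}$ in absolute value. Siegel's theorem gives $1-\beta_0\gg(\log x)^{-1/2}$, and \eqref{offdiag} follows.
\end{proof}

\section{Power residues of large degree}\label{residues}

\boxthm{
\begin{theorem}\label{power}
Fix a positive rational number $\gamma\ne1$ and $\eta>0$. Uniformly for $N\ge x^\eta$,
$$\sum_{N\le n<2N}\#\{p\le x:\ n\mid i_p(\gamma)\}=o(\pi(x)).$$
\end{theorem}}

We shall only use the fact that $n\mid i_p(\gamma)$ forces $\ell\mid i_p(\gamma)$ for each small prime factor $\ell$ of $n$. Lemma \ref{BT} does not apply directly, since it needs $n$ to be below $x^{1/(C_0\ell)}$. Instead we compare the number of divisors of $p-1$ in $[N,2N)$ with a multiplicative weight. For typical $p$, the large prime factors of $p-1$ can be removed from this weight at a cost smaller than the saving in Lemma \ref{BT}. Restricting to typical integers and weighting a second moment in this way are standard devices in the study of divisors, see \cite{HT}.

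\subsection{Sieve bounds}
We use the following case of a theorem of Pollack \cite[Theorem 1.1]{Pol}. Let $f\ge0$ be multiplicative, with $f(q^j)\le A_1^j$ and with $f(k)\le A_2(\varepsilon)k^\varepsilon$ for all $\varepsilon>0$. Let $X\ge2$. For each prime in a set $\mathcal P\subset[2,X]$ remove one non-zero residue class, and let $\mathcal S$ be the set of the remaining integers. Then
\begin{equation}\label{Pollack}
\sum_{k\le X,\ k\in\mathcal S}f(k)\ll_{A_1,A_2}\frac X{\log X}\exp\Big(\sum_{q\le X}\frac{f(q)}q-\sum_{q\in\mathcal P}\frac1q\Big).
\end{equation}
Let $2\le w<w'\le N\le x^{2/3}$. The Brun--Titchmarsh inequality and \eqref{Pollack} with $\mathcal P=\emptyset$ give
\begin{equation}\label{nofactor}
\sum_{\substack{N\le n<2N\\ \ell\mid n\ \Rightarrow\ \ell\notin(w,w']}}\#\{p\le x:\ n\mid p-1\}
\ll\frac{\pi(x)}N\sum_{\substack{n<2N\\ \ell\mid n\ \Rightarrow\ \ell\notin(w,w']}}\frac n{\phi(n)}
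\ll\pi(x)\frac{\log w}{\log w'}.
\end{equation}

Call a completely multiplicative function $f$ \emph{admissible} if $0\le f(q)\le3$ for all $q$, and $f(k)\le\exp(\sqrt{\log k})$ for $k\le x$. Put
$$P_f(X)=\exp\Big(\sum_{q\le X}\frac{f(q)-1}q\Big).$$

\begin{lemma}\label{box}
Let $f$ be admissible, $s\in\{2,4\}$ and $X_1,\dots,X_s\ge1$. Then
$$\sum f(k_1\cdots k_s)\ll\pi(x)P_f(X_1)\cdots P_f(X_s),$$
where the sum runs over the integers $k_i\in[X_i,2X_i)$ for which $k_1\cdots k_s+1$ is a prime in $(x/2,x]$.
\end{lemma}

\begin{proof}
We may redefine $f$ to vanish at prime powers larger than $x$. Then \eqref{Pollack} applies to $f(k)$ and to $f(k)k/\phi(k)$, with absolute constants. We may assume that $X_1\cdots X_s\asymp x$ and that $X_s\gg x^{1/4}$. Fix $k_1,\dots,k_{s-1}$, with product $v$. For each $q\le x^{1/5}$ not dividing $v$, the integer $k_s$ avoids the class $-1/v$ modulo $q$. So the sum of $f(k_s)$ is
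$$\ll\frac{X_sP_f(X_s)}{\log x}\,\frac v{\phi(v)}\le\frac{X_sP_f(X_s)}{\log x}\prod_{i<s}\frac{k_i}{\phi(k_i)}.$$
For $i<s$ we then use $\sum_{k<2X_i}f(k)k/\phi(k)\ll X_iP_f(X_i)$.
\end{proof}

\subsection{Proof of Theorem \ref{power}}
By a dyadic decomposition of $(\sqrt x,x]$, it suffices to treat the primes $p\in(x/2,x]$. All sums over $p$ in this proof are over that interval.

Write $\gamma=a/b$. If $n\mid i_p(\gamma)$, then $p$ divides $a^k-b^k$, where $k=(p-1)/n$. This non-zero integer has $O(k)$ prime factors. So for $N>x^{2/3}$ there are $O(x^{2/3})$ pairs $(p,n)$. From now on we assume that $x^\eta\le N\le x^{2/3}$ and $\eta\le1/3$. Implied constants may depend on $\eta$. Put
$$\Delta(p)=\#\{n\in[N,2N):\ n\mid p-1\}.$$
Let $W$ be the completely multiplicative function with $W(2)=1$ and $W(q)=2$ for odd $q$.

\smallskip\noindent\textbf{1. Typical primes.}
Put $t_j=x^{2^{-j}}$ for $0\le j\le J$, where $J$ is defined by $2\le t_J<4$. Then $\sum_{t_j<q\le x}1/q=j\log2+O(1)$. Let $\Omega_j(k)$ be the number of prime factors of $k$ larger than $t_j$, counted with multiplicity. Let $s_j(k)$ be the largest divisor of $k$ with no such prime factor. Fix $A\ge1$, and let $\cG$ be the set of primes $p\in(x/2,x]$ such that
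\begin{align}
&\Omega_j(p-1)\ge j-A&&\text{for }0\le j\le J,\label{G1}\\
&\Omega_j(p-1)\le\tfrac53j+A\ \text{ and }\ s_j(p-1)\le t_j^{j+A}&&\text{for }1\le2^j\le\sqrt{\log x}.\label{G2}
\end{align}
Both $N$ and $x/N$ are at least $x^\eta$. Hence Lemma \ref{box} with $s=2$ gives
$$\sum_p\Delta(p)f(p-1)\ll\pi(x)P_f(x)^2$$
for admissible $f$. We apply this to
$$f=2^{-\Omega_j/2},\qquad f=(6/5)^{\Omega_j},\qquad f=s_j^{1/\log t_j}.$$
The first function is admissible for all $j$. The other two satisfy $f(k)\le k^{1/\log t_j}$, and they are admissible when $2^j\le\sqrt{\log x}$. The corresponding values of $P_f(x)^2$ are $O(2^{(\sqrt2-2)j})$, $O(2^{2j/5})$ and $O(1)$.

Put $\beta=3/2-\sqrt2\in(0,1/2)$. By Markov's inequality, the primes violating the three conditions at a given $j$ contribute to $\sum_p\Delta(p)$ at most a constant times
$$2^{-A/2-\beta j}\pi(x),\qquad(5/6)^{A+5j/3}\,2^{2j/5}\pi(x),\qquad e^{-A-j}\pi(x),$$
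respectively. Since $(6/5)^{5/3}>2^{2/5}$, we can sum over $j$ and get
\begin{equation}\label{atypical}
\sum_{p\notin\cG}\Delta(p)\ll(5/6)^A\pi(x).
\end{equation}

\smallskip\noindent\textbf{2. A second moment.}
We claim that
\begin{equation}\label{moment}
\sum_{p\in\cG}\frac{\Delta(p)^2}{W(p-1)}\ll_A\frac{\pi(x)}{\log x}.
\end{equation}
Let $n_1,n_2\in[N,2N)$ be divisors of $p-1$, with greatest common divisor $g$. Write $n_1=gv_1$, $n_2=gv_2$ and $p-1=gv_1v_2c$. Then
$$gv_1\asymp gv_2\asymp N,\qquad v_1c\asymp v_2c\asymp x/N.$$
Place each of $g,v_1,v_2,c$ in an interval $[X,2X)$ with $X\in\{1,2,4,\dots\}$. Any one of the four intervals determines the others up to $O(1)$ choices. Denote the four values of $X$, in increasing order, by $X_1\le X_2\le X_3\le X_4$. Both $\max(g,v_1)$ and $\max(v_2,c)$ are $\gg x^{\eta/2}$, so $X_3\gg x^{\eta/2}$.

For such a box, let $j\le J$ be the largest index with $t_j\ge X_2$. Then $2^{-j}\asymp\log(2X_2)/\log x$. The function $f=2^{\Omega_j/2}/W$ is admissible. It equals $1/2$ at odd primes up to $t_j$, and $1/\sqrt2$ at larger primes. Hence
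$$P_f(X_i)\ll(\log2X_i)^{-1/2}\quad(i=1,2),\qquad P_f(X_i)\ll2^{(\sqrt2-1)j/2}(\log x)^{-1/2}\quad(i=3,4).$$
For $p\in\cG$, \eqref{G1} gives $1/W(p-1)\le2^{(A-j)/2}f(p-1)$. By Lemma \ref{box} with $s=4$, the contribution of the box to \eqref{moment} is
$$\ll_A\frac{\pi(x)}{\log x}\,\frac{2^{-\beta j}}{(\log2X_1)^{1/2}(\log2X_2)^{1/2}}
\ll\frac{\pi(x)}{(\log x)^{1+\beta}}(\log2X_1)^{\beta-1}.$$
Each value $X_1=2^i\le x$ comes from $O(1)$ boxes. Summing over $i$ proves \eqref{moment}.

\smallskip\noindent\textbf{3. One small prime factor of the index.}
Let $\ell>\|\gamma\|$, so that $\ell$ is odd and $\gamma\notin\Q^{*\ell}$. We claim that, for $x$ large in terms of $\ell$ and $A$,
\begin{equation}\label{oneprime}
\sum_{p\in\cG,\ \ell\mid i_p(\gamma)}W(p-1)\ll_Ax\,\ell^{-5/4},
\end{equation}
with an implied constant independent of $\ell$.

Let $j\ge0$ be least with $2^j\ge2C_0\ell(j+A)$. Then $2^j\ll_A\ell\log\ell$. Write $W(k)=\sum_{v\mid k}\nu(v)$. Here $\nu$ is multiplicative and, for $i\ge1$, we have $\nu(2^i)=0$ and $\nu(q^i)=2^{i-1}$ for odd $q$. For $p\in\cG$, \eqref{G2} gives
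$$W(p-1)\le2^{5j/3+A}\sum_{v\mid s_j(p-1)}\nu(v).$$
Every $v$ in this sum is at most $t_j^{j+A}\le x^{1/(2C_0\ell)}$. So for large $x$, Lemma \ref{BT} applies with modulus $\mathrm{lcm}(v,\ell)$. The sum in \eqref{oneprime} is therefore
\begin{align*}
&\ll_A2^{5j/3}\frac{\pi(x)}\ell\sum_{v=s_j(v)}\frac{\nu(v)}{\phi(\mathrm{lcm}(v,\ell))}\\
&\ll2^{5j/3}\frac{\pi(x)}{\ell^2}\prod_{2<q\le t_j}\Big(1+\frac q{(q-1)(q-2)}\Big)\ll\frac{2^{2j/3}x}{\ell^2},
\end{align*}
since the product is $O(\log t_j)=O(2^{-j}\log x)$. This proves \eqref{oneprime}.

\smallskip\noindent\textbf{4. End of the proof.}
Fix $w'>w\ge\|\gamma\|$. Let $\mathcal B$ be the set of $p\in\cG$ for which $i_p(\gamma)$ has a prime factor in $(w,w']$. By \eqref{oneprime}, $\sum_{p\in\mathcal B}W(p-1)\ll_Axw^{-1/4}$ for large $x$. The Cauchy--Schwarz inequality and \eqref{moment} give
$$\sum_{p\in\mathcal B}\Delta(p)\le c_Aw^{-1/8}\pi(x),$$
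with $c_A$ independent of $w$ and $w'$. If $n\mid i_p(\gamma)$, then $p\notin\cG$, or $p\in\mathcal B$, or $n$ has no prime factor in $(w,w']$. By \eqref{atypical} and \eqref{nofactor}, for large $x$ the number of pairs $(p,n)$ is
$$\ll\pi(x)\Big((5/6)^A+c_Aw^{-1/8}+\frac{\log w}{\log w'}\Big).$$
The bracket is made arbitrarily small by choosing $A$, then $w$, then $w'$. \qed

\section{Proof of Theorem \ref{main}}\label{proofmain}

We may assume that $N\le x$. Put $u=\log x/\log N$. By passing to a subsequence of values of $x$, we may assume that $u$ is bounded or that $u\to\infty$.

\subsection{The case where $u$ is bounded}
By Lemma \ref{rank}, all but $o(\pi(x))$ fields in $\cF(x,N)$ are $B$-regular, for a fixed $B$. If such a field is $\varepsilon$-exceptional, then Corollary \ref{regular} and \eqref{index} show that $n\mid i_p(\gamma)$ for one of the finitely many $\gamma\ne1$ with $\|\gamma\|\le\vartheta_0$. By Theorem \ref{power}, this happens for $o(\pi(x))$ fields.

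\subsection{The case where $u\to\infty$}
Put $U=\min(N,u)$, which tends to infinity. Let $\cF'$ be the set of fields in $\cF(x,N)$ for which $p$ is good and $n$ has a prime factor $\ell$ with $(\log U)^{10}<\ell\le\sqrt U$. By \eqref{nofactor}, only $o(\pi(x))$ fields are left out. By the Brun--Titchmarsh inequality, $\#\cF'\ll\pi(x)$.

Let $\gamma$ be either a fixed rational number different from $1$, or a quotient of two distinct primes not exceeding $Y$. For large $x$, and $n,\ell$ as above, we have $\gamma\notin\Q^{*\ell}$. Since $u\le\log x$, we also have
$$\ell\log(n\|\gamma\|)\ll\sqrt u\,(\log N+\log\log x)=o(\log x).$$
So we may choose one $\ell$ for each $n$ and apply Lemma \ref{BT}. By \eqref{index},
\begin{equation}\label{rare}
\sum_{\cF'}|\xi_H(\gamma)|\ll\frac{\pi(x)}{(\log U)^{10}}\sum_{N\le n<2N}\frac1{\phi(n)}\ll\frac{\pi(x)}{(\log U)^{10}}.
\end{equation}
Applied to each fixed $\gamma$, this gives
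\begin{equation}\label{thetasum}
\sum_{\cF'}\vartheta^{-1/2}=o(\pi(x)).
\end{equation}

We claim that, after removing $o(\pi(x))$ further fields from $\cF'$,
\begin{equation}\label{Vsum}
\sum_{\cF'}V(y)\ll\frac{\pi(x)}{(\log y)^{10}}\qquad\text{for all }y<Y.
\end{equation}
For $y\le U^{700}$ this follows from \eqref{V} and \eqref{rare}. If $U\ge(\log x)^{1/20}$, then $U^{700}>Y$ and the claim is proved. Now let $U<(\log x)^{1/20}$ and $U^{700}<y<Y$.
\begin{itemize}
\item If $U=N$, then every degree $m$ in the family satisfies $m\le4(\log x)^{1/20}$ and $m\le y$. By Lemma \ref{cancel}, the sum in \eqref{Vsum} is $O(\pi(x)/y)$.
\item If $U=u$, then Lemma \ref{rank} applies. After removing its exceptions we have $V(y)\le5U/y\ll y^{-1/2}$ for every remaining field.
\end{itemize}
This proves \eqref{Vsum}.

Fix $z\ge d_0$ and sum Proposition \ref{reduction} over $\cF'$. By \eqref{thetasum}, \eqref{Vsum} and the Cauchy--Schwarz inequality,
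$$\limsup_{x\to\infty}\frac1{\pi(x)}\sum_{\cF'}E(p,H)\ll\frac1{\sqrt z}+\sum_{y\ge z}\frac1{(\log y)^3}\ll\frac1{(\log z)^2},$$
since $y$ runs over powers of $2$. As $z$ is arbitrary, the left side is zero. Hence only $o(\pi(x))$ fields in $\cF(x,N)$ are $\varepsilon$-exceptional.

\subsection{All degrees together}
Since $N(x)\to\infty$ was arbitrary, the bound $o(\pi(x))$ is uniform for $N\ge\log x$. There are $O(\pi(x)\log\log x)$ fields with $p\le x$ and $n\le\log x$. Summing over $O(\log x)$ dyadic ranges, we find that for each $\varepsilon$ only $o(x)$ fields of conductor at most $x$ are $\varepsilon$-exceptional. Letting $\varepsilon$ tend to zero slowly gives the last assertion. \qed

\section{Proof of Theorem \ref{second}}\label{proofsecond}

Assume $\mathrm{RH}(\alpha)$ and put $\delta=(1-\alpha)/2$. We only need to consider good primes.

\subsection{Degrees $m\le2x^\delta$}
Fix such an $m$. We first count the fields of degree $m$ that are not $4$-regular, so that $V(y)>4y^{-1/6}$ for some $y<Y$.

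Suppose that $y\le m^2$. By \eqref{V}, $r(y)>4y^{5/6}$. So at least $y^{5/2}$ ordered triples of distinct primes $q_0,q_1,q_2\in(y,2y]$ lie in one coset of $\pm H$. For each of these triples, $p$ splits completely in the field in \eqref{deg3}. There are at most $y^3$ triples in all, so by (c) the number of such $p$ is
$$\ll y^{1/2}\Big(\frac{\pi(x)}{m^2\phi(m)}+x^\alpha\log x\Big).$$
If $y>m^2$, the number of such $p$ is $O(\pi(x)y^{-5/6}/\phi(m))$, by Lemma \ref{cancel} and Markov's inequality. Summing over $y$, we find that the number of fields of degree $m$ that are not $4$-regular is
\begin{equation}\label{perdegree}
\ll\frac{\pi(x)}{m\phi(m)}+x^\alpha(\log x)^{17}.
\end{equation}

A $4$-regular $\varepsilon$-exceptional field has $n\mid i_p(\gamma)$ for one of finitely many $\gamma\ne1$, by Corollary \ref{regular}. By (c) and \eqref{deg2}, for $k\le x$ we have
\begin{equation}\label{split}
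\#\{p\le x:\ k\mid i_p(\gamma)\}\ll_\gamma\frac{\pi(x)}{k\phi(k)}+x^\alpha\log x.
\end{equation}
So \eqref{perdegree} bounds the number of these fields too. Summing over $m$, the number of $\varepsilon$-exceptional fields with $N\le n\le x^\delta$ is $O(\pi(x)/N)+o(\pi(x))$.

\subsection{Degrees $m>2x^\delta$}
Apply Lemma \ref{rank} with $u=1/\delta$, and then Corollary \ref{regular}. Apart from $o(\pi(x))$ fields, an $\varepsilon$-exceptional field with $n>x^\delta$ has $n\mid i_p(\gamma)$ for one of finitely many $\gamma\ne1$. For each $\gamma$, the number of such fields is at most
$$T=\sum_{p\le x,\ i_p(\gamma)>x^\delta}\tau(i_p(\gamma)).$$

We bound the divisor function as in Landreau \cite{Lan}. Let $i\le x$. Take each prime factor of $i$ larger than $x^{\delta/2}$ on its own. Group the others into products lying in $(x^{\delta/2},x^\delta]$, with at most one smaller product left over. This writes $i$ as a product of at most $s=2/\delta+1$ factors. As $\tau$ is submultiplicative,
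$$\tau(i)^2\ll\sum_{k\mid i,\ k\le x^\delta}\tau(k)^{2s}.$$
With \eqref{split} this gives
\begin{equation}\label{tausquare}
\sum_{p\le x}\tau(i_p(\gamma))^2\ll\pi(x).
\end{equation}
In particular $T\ll\pi(x)$, which proves (i).

Now let $\alpha=1/2$. We check by Hooley's argument \cite{Hoo} that $i_p(\gamma)>x^\delta$ for only $o(\pi(x))$ primes $p\le x$. Put $Z=\sqrt x/(\log x)^3$. Each such $p$ falls into one of three cases.
\begin{itemize}
\item We have $i_p(\gamma)>\sqrt x\log x$. Then $p$ divides the numerator of $\gamma^k-1$ for some $k\le\sqrt x/\log x$. This leaves $O(x/(\log x)^2)$ primes.
\item The index has a prime factor in $(Z,\sqrt x\log x]$. By the Brun--Titchmarsh inequality, this leaves $O(\pi(x)\log\log x/\log x)$ primes.
\item All prime factors of the index are at most $Z$. Then it has a divisor in $(\log x,Z]$. By \eqref{split}, this leaves $O(x/(\log x)^2)$ primes.
\end{itemize}
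By \eqref{tausquare} and the Cauchy--Schwarz inequality, $T=o(\pi(x))$. This proves the bound in (ii).

Finally, let $\psi(p)\to\infty$. If $p>\sqrt x$ and $d\le p/\psi(p)$, then $n\ge\frac13\inf_{p>\sqrt x}\psi(p)$, which tends to infinity with $x$. So for each $\varepsilon$, the primes having an $\varepsilon$-exceptional field with $d\le p/\psi(p)$ have density zero. Letting $\varepsilon$ tend to zero slowly completes the proof. \qed

\section{Conclusion and a conjecture}\label{conclusion}

The mechanism behind the Mersenne examples of \cite{LM2} also gives unconditional lower bounds for the number of exceptions.

\begin{proposition}\label{sharp}
If $2\in\pm H$, then $|M_{d_0}(p,H)-\kappa_{d_0}|>1/2$ for $d_0=1$ or for $d_0=2$. For each fixed $N\ge2$ and large $x$, this happens for $\gg\pi(x)/N$ fields in $\cF(x,N)$, with an absolute implied constant.
\end{proposition}

\begin{proof}
If $2\in\pm H$, then $\chi(2)$ takes the same value $\pm1$ for all $\chi\in X_p^-(H)$. So $M_2(p,H)/M_1(p,H)$ equals $1/4$ or $9/4$, whereas $\kappa_2/\kappa_1=3/4$. If both errors were at most $1/2$, we would get $\kappa_1/2\le5/8$ or $3\kappa_1/2\le13/8$. Both are false, since $\kappa_1>1.6$.

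Let $n$ be odd. The field $\Q(\zeta_n,2^{1/n})$ has degree $n\phi(n)$ and does not contain $\sqrt{-1}$. Hence the primes $p\equiv3\pmod4$ with $n\mid i_p(2)$ have density $1/(2n\phi(n))$. For these primes the subfield of degree $2n$ is imaginary and $2\in\pm H$. It remains to sum over odd $n\in[N,2N)$.
\end{proof}

This also explains the hypothesis in Theorem \ref{second}(ii). For $p\equiv3\pmod4$, take $n$ to be the odd part of $i_p(2)$. By Proposition \ref{sharp}, the last assertion of that theorem, for $d_0=1$ and $d_0=2$, implies that $2$ has order larger than $p/\psi(p)$ for almost all $p\equiv3\pmod4$. Any proof of that assertion must therefore establish this bound, which is the essential difficulty in Artin's conjecture for these primes.

Theorem \ref{main} settles the range, but our proof does not give the true size of the error. There are $\asymp t\log t$ rational numbers with $\|\gamma\|\le t$, and each should lie in $\pm H$ with probability about $1/n$. This heuristic suggests the following.

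\begin{conjecture}
Fix $d_0$ and $\varepsilon>0$, and let $N\to\infty$. All but $o(\pi(x))$ fields in $\cF(x,N)$ satisfy $E(p,H)\le m^{-1+\varepsilon}$.
\end{conjecture}

\end{document}
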